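\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\cantor}{2^\omega}
\newcommand{\baire}{\omega^\omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wcov}{\mathrm{wcov}}
\newcommand{\diam}{\mathrm{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Perfect sets of random reals without unbounded reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct a proper $\baire$-bounding forcing which adds a perfect
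  set of mutually random reals. Thus a perfect set of random reals
  need not be accompanied by an unbounded real, which answers a
  question of Brendle and Judah. We also show that a compact set of
  random reals of positive Hausdorff $g$-measure can be added without
  adding an unbounded real if and only if $2^kg(2^{-k})\to\infty$. The
  forcing notions consist of finitely branching trees of closed sets,
  whose splitting is governed by families resembling the closure
  ideals of Sabok and Zapletal. Iterating them, we get a model in
  which $\mathfrak d=\aleph_1$ and the complement of any union of
  $\aleph_1$ null sets contains a perfect set.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the effect of a perfect set of random
reals on the growth of functions in a generic extension. Let
$V\subseteq W$ be transitive models of ZFC. A point of $\cantor$ in
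$W$ is \textit{random} over $V$ if it lies in no Borel null set coded
in $V$. A function in $\baire\cap W$ is \textit{dominating} if it
eventually exceeds every function in $V$, and \textit{unbounded} if no
function in $V$ eventually exceeds it. A forcing is
\textit{$\baire$-bounding} if it adds no unbounded function.

A single Cohen real brings with it a perfect set of Cohen reals.
Measure behaves differently. The random forcing is $\baire$-bounding,
and Cicho\'n showed that it adds no perfect set of random reals (see
\cite{bj:jumping}, \cite{bj:book}). On the other hand, Bartoszy\'nski
and Judah \cite{bj:jumping} proved that such a set appears once a
random real is followed by a dominating real.

Brendle and Judah \cite{brendle-judah} showed that the dominating real
can be avoided: there is a ccc forcing which adds a perfect set of
random reals and no dominating function. They also proved that an
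extension with a perfect set of random reals either contains a
dominating function or makes the ground model reals null. They asked
whether a perfect set of reals random over $V$ always gives rise to a
function unbounded over $V$. To the best of our knowledge this has
remained open. We show that the answer is negative, even for a
stronger notion of randomness, which comes from Mycielski's theorem
\cite{mycielski} on independent perfect sets.

\begin{definition}
  A set $P\subseteq\cantor$ in $W$ is \textit{mutually random} over
  $V$ if for every $k\geq 1$, no $k$-tuple of distinct points of $P$
  belongs to a Borel null subset of $(\cantor)^k$ coded in $V$.
\end{definition}

\begin{theorem}\label{mutualtheorem}
  There is a proper $\baire$-bounding forcing which adds a perfect set
  that is mutually random over the ground model.
\end{theorem}

Next we ask how large a compact set of random reals can be in an
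$\baire$-bounding extension. It is well known that it must be null
(cf.\ \cite{miller}). On the scale of Hausdorff measures this turns
out to be the only restriction.

\begin{theorem}\label{hausdorfftheorem}
  Let $g$ be a gauge function.
  \begin{itemize}
  \item If $2^kg(2^{-k})\to\infty$, then some proper $\baire$-bounding
    forcing adds a perfect set $P$ of random reals with
    $\Haus^g(P)=\infty$.
  \item Otherwise, every extension which contains a compact set $P$ of
    random reals with $\Haus^g(P)>0$ contains a dominating function.
  \end{itemize}
\end{theorem}

\noindent In particular, a compact set of random reals of Hausdorff
dimension one can be added without adding an unbounded real.

\medskip

Our method resembles that of Sabok and Zapletal \cite{sz}. To a
$\sigma$-ideal $I$ they attach an ideal $J_I$ on the basic open sets.
A family $a$ is $J_I$-positive if there is an $I$-positive closed set
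$C$ such that every open set meeting $C$ contains a member of $a$.
They then force with trees of neighborhoods which split into
$J_I$-positive families, and read the properties of the forcing off
the combinatorics of $J_I$. Finite families are never positive, so
their trees split infinitely and add unbounded reals.

Our notion of positivity is
quantitative. A family of successors is tested only against the pieces
of $C$ whose measure exceeds a given threshold, and a successor only
has to meet the piece in a set of prescribed measure. Positivity then
has finite character: a positive family can be replaced with a finite
one at the cost of one step on a fixed scale of thresholds. This lets
us work with finitely branching trees, in which each node has an
interval of thresholds to spend.

Norms tending to infinity along a tree, and arguments with bad nodes,
are familiar from the fat tree forcings \cite[Section 7.3]{bj:book}
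and from creature forcing \cite{rs:norms}. Our way of cutting the
intervals in two resembles the halving used in \cite{rs:norms}.
Bounding forcings which combine norms with measure in a different way
appear in \cite{rs:measured}.

\medskip

The question of Brendle and Judah also has a version for cardinal
invariants. Write $\wcov(\Null)$ for the least size of a family of
null subsets of $\cantor$ whose union meets every perfect set. The
results quoted above correspond to the inequalities
$$\min\{\mathfrak b,\mathrm{cov}(\Null)\}\leq\wcov(\Null)\leq
\max\{\mathfrak b,\mathrm{non}(\Null)\},$$
and the question becomes whether $\wcov(\Null)\leq\mathfrak d$.

\begin{theorem}\label{modeltheorem}
  It is consistent that $\mathfrak d=\aleph_1$,
  $\mathfrak c=\aleph_2$ and both of the following hold.
  \begin{itemize}
  \item For any null sets $Z_\xi\subseteq(\cantor)^{k_\xi}$,
    $\xi<\omega_1$, there is a perfect set $P$ such that no $Z_\xi$
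    contains a tuple of distinct points of $P$.
  \item For any null sets $Z_\xi\subseteq\cantor$, $\xi<\omega_1$, and
    any gauge function $g$ with $2^kg(2^{-k})\to\infty$, there is a
    perfect set $P$ disjoint from all $Z_\xi$ with
    $\Haus^g(P)=\infty$.
  \end{itemize}
\end{theorem}

\begin{corollary}
  The inequality $\mathfrak d<\wcov(\Null)$ is consistent with ZFC.
\end{corollary}

\medskip

Section \ref{sec:trees} defines the tree forcings and shows that they
are proper and $\baire$-bounding. Sections \ref{sec:mutual} and
\ref{sec:hausdorff} apply this to two examples and prove Theorems
\ref{mutualtheorem} and \ref{hausdorfftheorem}. Theorem
\ref{modeltheorem} is proved in Section \ref{sec:iteration}.

\section{Notation}

The letter $\mu$ stands for the coin-tossing measure on $\cantor$ and
on its finite powers. For a finite binary string $\sigma$ we write
$[\sigma]$ for the set of its infinite extensions, and we put
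$\mu_\sigma(A)=2^{|\sigma|}\mu(A\cap[\sigma])$. Borel sets are
interpreted in extensions through their codes. Inclusion and
disjointness of Borel sets are absolute.

We use the metric on $\cantor$ in which $[\sigma]$ has diameter
$2^{-|\sigma|}$. A \textit{gauge function} is a nondecreasing
$g:[0,1]\to[0,\infty)$ with $\lim_{r\to0}g(r)=g(0)=0$, and $\Haus^g$
is the corresponding Hausdorff measure. It depends only on the values
$g(2^{-k})$.

Trees are countable and rooted, and all their nodes have finite
height. The set of immediate successors of a node $u$ is $\suc(u)$. If
$u$ is a node of a tree $p$, then the \textit{cone} $p_u$ is the tree
with root $u$ which consists of $u$ and the nodes above it. Stronger
forcing conditions are smaller.

Throughout the paper we fix the thresholds
$$\eps_i=4^{-3^i}\qquad(i<\omega).$$
Thus $\eps_i\leq 1/4$ and $\eps_{i+1}=\eps_i^3$.

\section{Trees of closed sets}\label{sec:trees}

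In this section we work with the following data.

\begin{definition}
  A \textit{frame} $\F$ consists of
  \begin{itemize}
  \item compact metric spaces $X_n$ for $n<\omega$,
  \item an operation $D$ which assigns to each closed $A\subseteq X_n$
    a closed $DA\subseteq X_{n+1}$, so that $A\subseteq B$ implies
    $DA\subseteq DB$,
  \item a finitely branching tree $S$,
  \item for each $s\in S$ of height $|s|=n$, a nonempty finite set
    $M_s$ of Borel probability measures on $X_n$.
  \end{itemize}
  A closed set $A\subseteq X_{|s|}$ is \textit{$i$-large at $s$} if
  $\nu(A)\geq\eps_i$ for every $\nu\in M_s$.
\end{definition}

\noindent A set which is $i$-large is also $j$-large for $j\geq i$.
The next lemma is the source of finite branching.

\begin{lemma}\label{finitelemma}
  Let $\G$ be a family of closed sets which are $i$-large at $s$.
  There is a finite $\G^*\subseteq\G$ such that for every $B\in\G$
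  there is $B^*\in\G^*$ with $B\cap B^*$ being $(i+1)$-large at $s$.
\end{lemma}

\begin{proof}
  If not, then we can choose $B_0,B_1,\ldots\in\G$ one after another
  so that no $B_k\cap B_l$ with $k\neq l$ is $(i+1)$-large. By
  Ramsey's theorem, after passing to a subsequence there is one
  $\nu\in M_s$ with $\nu(B_k\cap B_l)<\eps_i^3$ for all $k\neq l$. Let
  $f$ be the sum of the characteristic functions of
  $B_0,\ldots,B_{m-1}$. Then
  $$m^2\eps_i^2\leq\Big(\int f\,d\nu\Big)^2\leq\int f^2\,d\nu\leq
  m+m^2\eps_i^3,$$
  which is false for large $m$.
\end{proof}

We now define families which resemble the closure ideals
of \cite{sz}.

\begin{definition}
  A \textit{mark} is a triple $(t,B,i)$ where $t\in S$ and $B$ is a
  closed set which is $i$-large at $t$. If $|t|=n+1$, then this mark
  \textit{touches} a closed set $C\subseteq X_n$ if $B\cap DC$ is
  $i$-large at $t$.

  Let $s\in S$, let $A\subseteq X_{|s|}$ be closed and let $j<\omega$.
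  Consider sets $F$ of marks $(t,B,i)$ with $t\in\suc(s)$ and
  $B\subseteq DA$. We put $F$ into the hereditary family $J(s,A,j)$ if
  some closed $C\subseteq A$ which is $j$-large at $s$ is touched by
  no member of $F$. Otherwise $F$ is \textit{$J(s,A,j)$-positive}.
\end{definition}

\begin{definition}
  A condition of $Q(\F)$ is a finitely branching tree $p$ in which
  every node $u$ carries a \textit{label} $(s_u,A_u,i_u,j_u)$, so that
  the following hold.
  \begin{itemize}
  \item[(C1)] $(s_u,A_u,i_u)$ is a mark and $i_u\leq j_u<\omega$.
  \item[(C2)] If $v\in\suc(u)$, then $s_v\in\suc(s_u)$ and
    $A_v\subseteq DA_u$.
  \item[(C3)] The set $\{(s_v,A_v,i_v):v\in\suc(u)\}$ is
    $J(s_u,A_u,j_u)$-positive. That is, for every closed
    $C\subseteq A_u$ which is $j_u$-large at $s_u$ there is
    $v\in\suc(u)$ such that $A_v\cap DC$ is $i_v$-large at $s_v$.
  \item[(C4)] For every $N$, all but finitely many nodes $u$ satisfy
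    $j_u-i_u\geq N$.
  \end{itemize}
  We call $|s_u|$ the \textit{level} of $u$ and $\|u\|=j_u-i_u$ its
  \textit{norm}. If $u$ is the root of $p$, then we write $s(p)=s_u$
  and $A(p)=A_u$.

  We put $q\leq p$ if there is a map $\pi:q\to p$ which sends
  immediate successors to immediate successors, such that whenever
  $u=\pi(w)$,
  $$s_w=s_u,\qquad A_w\subseteq A_u,\qquad i_u\leq i_w\leq j_w\leq
  j_u.$$
  The map $\pi$ need not be injective and need not send the root to
  the root.
\end{definition}

The relation $\leq$ is a preorder. We take the nodes of conditions to
be natural numbers and rename them freely, so $|Q(\F)|\leq\mathfrak
c$. Each level of a condition is finite. There are no terminal nodes,
since (C3) applies to $C=A_u$. Every cone $p_u$ is a condition below
$p$. By (C2), if $q\leq p$, then $s(q)$ equals or lies above $s(p)$ in
$S$ and
\begin{equation}\label{nested}
  A(q)\subseteq D^kA(p),\qquad\mbox{where }k=|s(q)|-|s(p)|.
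\end{equation}

\begin{proposition}\label{restriction}
  Let $u$ be a node of a condition $p$.
  \begin{itemize}
  \item[(i)] If $C\subseteq A_u$ is closed and $j_u$-large at $s_u$,
    then there is $q\leq p$ with $s(q)=s_u$ and $A(q)=C$.
  \item[(ii)] If $\|u\|\geq1$ and $Z$ is a Borel set which is null for
    all measures in $M_{s_u}$, then there is $q\leq p$ with $s(q)=s_u$
    and $A(q)\cap Z=\emptyset$.
  \end{itemize}
\end{proposition}

\begin{proof}
  (i) We thin out the cone $p_u$ and shrink its closed sets. Keep $u$,
  put $A'_u=C$, and give $u$ the label $(s_u,C,j_u,j_u)$. If $w$ has
  been kept and $v\in\suc(w)$, put $A'_v=A_v\cap DA'_w$. Keep $v$,
  with the label $(s_v,A'_v,i_v,j_v)$, if $A'_v$ is $i_v$-large at
  $s_v$.

  Only (C3) needs checking. Let $w$ be kept and let $E\subseteq A'_w$
  be closed and $j_w$-large at $s_w$. By (C3) for $p$, there is
  $v\in\suc(w)$ such that $A_v\cap DE$ is $i_v$-large at $s_v$. As
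  $DE\subseteq DA'_w$, this set equals $A'_v\cap DE$. So $v$ is kept
  and its mark touches $E$.

  (ii) The set $M_{s_u}$ is finite, so by inner regularity
  $A_u\setminus Z$ contains a closed set which is $(i_u+1)$-large at
  $s_u$. Apply (i) to it.
\end{proof}

Say that a condition $q$ \textit{captures} a set $O\subseteq Q(\F)$ if
$q_w\in O$ for all but finitely many $w\in q$. In this case a finite
subset of $O$ is predense below $q$. Indeed, fix a level $l$ of $q$ on
which all cones belong to $O$. If $r\leq q$ and $x\in r$ has level at
least $l$, then $r_x$ is below $r$ and below one of these cones.

The following lemma is the heart of the paper.

\begin{lemma}\label{capturelemma}
  Let $p\in Q(\F)$, let $O$ be open and dense below $p$, and let
  $n,N<\omega$. Suppose that $n>|s(p)|$ and that all nodes of $p$ of
  level at least $n$ have norm at least $2N+2$. Then there is
  $q\leq p$ such that
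  \begin{itemize}
  \item $q$ and $p$ coincide on the levels below $n$, and $q\leq p$ is
    witnessed by a map which is the identity on these levels,
  \item all nodes of $q$ of level at least $n$ have norm at least $N$,
  \item $q$ captures $O$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For a node $u\in p$ of level at least $n$ put
  $m_u=\lfloor(i_u+j_u)/2\rfloor$. Then $m_u-i_u\geq N+1$ and
  $j_u-m_u\geq N+1$. A \textit{solution at $u$} is a condition $q$,
  together with a map witnessing $q\leq p$ which sends the root $w$ of
  $q$ to $u$, such that
  \begin{itemize}
  \item $q$ captures $O$ and all its nodes have norm at least $N$,
  \item $\|w\|\geq N+1$ and $i_w\leq m_u$.
  \end{itemize}
  Call a pair $(u,A)$ \textit{bad} if $A\subseteq A_u$ is closed and
  $i_u$-large at $s_u$, and there is no solution $q$ at $u$ with
  $A(q)\subseteq A$.

  \begin{claim}\label{gluing}
    Let $u\in p$ have level at least $n-1$ and let $A\subseteq A_u$ be
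    closed. Suppose that there is no bad pair $(v,B)$ with
    $v\in\suc(u)$ and $B\subseteq DA$. Then there is a finite set $W$
    of conditions such that
    \begin{itemize}
    \item[(a)] each $q\in W$ has $A(q)\subseteq DA$, and $q\leq p$ is
      witnessed by a map which sends the root into $\suc(u)$,
    \item[(b)] each $q\in W$ captures $O$ and has all norms at least
      $N$,
    \item[(c)] the marks at the roots of the members of $W$ form a
      $J(s_u,A,j_u)$-positive set.
    \end{itemize}
  \end{claim}

  \begin{proof}
    For $v\in\suc(u)$ and $i\leq m_v$ let $\G_{v,i}$ be the family of
    sets $A(q)$, where $q$ is a solution at $v$ with
    $A(q)\subseteq DA$ whose root $w$ has $i_w=i$. These sets are
    $i$-large at $s_v$. Let $\G^*_{v,i}$ be the finite subfamily given
    by Lemma \ref{finitelemma}. For each member of $\G^*_{v,i}$ choose
    a corresponding solution, and change the index $i$ at its root to
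    $i+1$. The root had norm at least $N+1$, so the result is a
    condition satisfying (a) and (b). Let $W$ consist of the
    conditions obtained in this way. There are finitely many pairs
    $(v,i)$, so $W$ is finite.

    To check (c), let $C\subseteq A$ be closed and $j_u$-large at
    $s_u$. By (C3) there is $v\in\suc(u)$ such that $A_v\cap DC$ is
    $i_v$-large at $s_v$. The pair $(v,A_v\cap DC)$ is not bad. Hence
    for some $i\leq m_v$ there is $B\in\G_{v,i}$ with
    $B\subseteq DC$. Take $B^*\in\G^*_{v,i}$ such that $B\cap B^*$ is
    $(i+1)$-large at $s_v$. Then $(s_v,B^*,i+1)$ touches $C$, and it
    is the mark at the root of a member of $W$.
  \end{proof}

  \begin{claim}\label{nobad}
    There are no bad pairs.
  \end{claim}

  \begin{proof}
    First we show that badness propagates:
    \begin{itemize}
    \item[$(*)$] if $(u,A)$ is bad and $C\subseteq A$ is closed and
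      $m_u$-large at $s_u$, then there is a bad pair $(v,B)$ with
      $v\in\suc(u)$ and $B\subseteq DC$.
    \end{itemize}
    Otherwise Claim \ref{gluing} applies to $u$ and $C$ and gives a
    set $W$. Form a tree whose root has the label $(s_u,C,m_u,j_u)$
    and whose cones at the immediate successors of the root are the
    members of $W$. By (a) and (c) this is a condition $q\leq p$,
    with the root mapped to $u$. By (b) and the inequality
    $j_u-m_u\geq N+1$, it is a solution at $u$. Since
    $A(q)=C\subseteq A$, this contradicts the badness of $(u,A)$.

    Now suppose that a bad pair exists. We build a condition $r$ by
    recursion on levels. Every node of $r$ will be associated with a
    bad pair $(u,A)$ and will have the label
    $$(s_u,A,i_u+1,m_u).$$
    The root is associated with any bad pair. Suppose a node $x$ is
    associated with $(u,A)$. For $v\in\suc(u)$ let $\G_v$ be the
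    family of all $B\subseteq DA$ such that $(v,B)$ is bad, and let
    $\G_v^*$ be given by Lemma \ref{finitelemma} with $i=i_v$. Give
    $x$ one immediate successor for each pair $(v,B^*)$ with
    $v\in\suc(u)$ and $B^*\in\G_v^*$.

    The tree $r$ is finitely branching and satisfies (C1) and (C2).
    For (C3) at $x$, let $C\subseteq A$ be closed and $m_u$-large at
    $s_u$. By $(*)$ there are $v\in\suc(u)$ and $B\in\G_v$ with
    $B\subseteq DC$. Some $B^*\in\G_v^*$ meets $B$ in a set which is
    $(i_v+1)$-large at $s_v$, so $(s_v,B^*,i_v+1)$ touches $C$. A node
    associated with $(u,A)$ has the same level as $u$ and norm at
    least $\|u\|/2-2$, so (C4) holds as well. Sending this node to $u$
    shows that $r\leq p$.

    Choose $q\leq r$ in $O$, and a node $w\in q$ such that all nodes
    of $q_w$ have norm at least $N+1$. Since $O$ is open, $q_w$
    captures $O$. The map witnessing $q\leq r$ sends $w$ to a node
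    associated with some bad pair $(u,A)$. Therefore $A_w\subseteq A$
    and $i_w\leq j_w\leq m_u$. Composing the maps $q_w\to r\to p$, we
    see that $q_w$ is a solution at $u$ with $A(q_w)\subseteq A$. This
    is a contradiction.
  \end{proof}

  By Claim \ref{nobad}, we can apply Claim \ref{gluing} to every
  $u\in p$ of level $n-1$, with $A=A_u$. Keep the levels of $p$ below
  $n$, and above each such $u$ put the members of the resulting set
  $W$ in place of the old cones. This gives the required condition
  $q$.
\end{proof}

\begin{theorem}\label{bounding}
  For every frame $\F$ and every $p\in Q(\F)$, the forcing $Q(\F)$
  below $p$ is proper and $\baire$-bounding.
\end{theorem}

\begin{proof}
  Let $p^0\leq p$, and let $O_k$ for $k<\omega$ be open and dense
  below $p$. We construct conditions $p^0\geq p^1\geq\ldots$ and
  numbers $|s(p^0)|<n_0<n_1<\ldots$. Given $p^k$, use (C4) to choose
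  $n_k$ so that all nodes of $p^k$ of level at least $n_k$ have norm
  at least $2k+2$. Let $p^{k+1}$ and $\pi_k:p^{k+1}\to p^k$ be given
  by Lemma \ref{capturelemma} for $O_k$, $n_k$ and $N=k$.

  Let $q$ be the labelled tree which coincides with $p^k$ below the
  level $n_k$ for every $k$. Each instance of (C1)--(C3) involves only
  two consecutive levels, so these hold for $q$. The nodes of $q$ with
  levels in $[n_k,n_{k+1})$ are nodes of $p^{k+1}$ and have norm at
  least $k$, which gives (C4). To see that $q\leq p^k$, send a node of
  level below $n_l$, where $l>k$, to its image under
  $\pi_k\circ\cdots\circ\pi_{l-1}$. This does not depend on $l$,
  because $\pi_l$ is the identity below the level $n_l$. Hence for
  every $k$ there is a finite set $E_k\subseteq O_k$ of cones of
  $p^{k+1}$ which is predense below $q$.

  If $\dot f$ is a name for an element of $\baire$, let $O_k$ consist
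  of the conditions deciding $\dot f(k)$. Then $q$ forces $\dot f(k)$
  into a finite ground model set for each $k$. So the forcing is
  $\baire$-bounding.

  If $M$ is a countable elementary submodel of a large enough
  $H_\kappa$ containing $\F$, $p$ and $p^0$, let the sets $O_k$
  enumerate the open dense sets in $M$. By elementarity, each $p^k$
  can be chosen in $M$. Then $E_k\subseteq O_k\cap M$, so $q$ is
  $M$-generic. Thus the forcing is proper.
\end{proof}

\section{Mutually random reals}\label{sec:mutual}

In this section we prove Theorem \ref{mutualtheorem}. Let $X_n$ be the
space of all tuples $y=\langle y_\sigma:\sigma\in2^n\rangle$ of points
of $\cantor$, indexed by the binary strings of length $n$. For a
closed $A\subseteq X_n$ let $DA$ be the set of all $y\in X_{n+1}$ such
that
$$\langle y_{\sigma^\smallfrown c(\sigma)}:\sigma\in2^n\rangle\in A
\quad\mbox{for every function }c:2^n\to2.$$
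Let $S$ have exactly one node of each height $n$, and attach to it the
single measure $\mu$ on $X_n$. This defines a frame $\F$. We identify
$S$ with $\omega$.

The next inequality is the usual Cauchy--Schwarz estimate for complete
partite hypergraphs (cf.\ \cite{erdos}).

\begin{lemma}\label{doubling}
  If $A\subseteq X_n$ is closed, then $\mu(DA)\geq\mu(A)^{2^{2^n}}$.
\end{lemma}

\begin{proof}
  Let $B\subseteq\cantor\times(\cantor)^m$ be closed, and write $B^z$
  for its section at $z\in(\cantor)^m$. The set
  $$\{(x,x',z):(x,z)\in B\mbox{ and }(x',z)\in B\}$$
  has measure $\int\mu(B^z)^2\,d\mu(z)\geq\mu(B)^2$. The set $DA$ is
  obtained from $A$ by doubling in this way each of the $2^n$ original
  coordinates in turn.
\end{proof}

Put $a_0=0$ and $a_{n+1}=a_n+n+2^n$. Let $p^*$ be the tree with one
node on each level $n$, labelled $(n,X_n,a_n,a_n+n)$. If
$\mu(C)\geq\eps_{a_n+n}$, then by Lemma \ref{doubling}
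$$\mu(DC)\geq(\eps_{a_n+n})^{2^{2^n}}\geq(\eps_{a_n+n})^{3^{2^n}}
=\eps_{a_{n+1}}.$$
So (C3) holds and $p^*$ is a condition. Let $Q_{\mathrm{mut}}$ be the
forcing $Q(\F)$ below $p^*$.

\begin{lemma}\label{dense}
  The following sets are dense in $Q_{\mathrm{mut}}$.
  \begin{itemize}
  \item[(i)] For $l<\omega$, the set of all $q$ such that $A(q)$ is
    contained in a product $\prod_\sigma[\rho_\sigma]$ in which all
    the strings $\rho_\sigma$ have length $l$.
  \item[(ii)] For $m<\omega$ and a Borel null set
    $Z\subseteq(\cantor)^k$, the set of all $q$ such that $n=s(q)\geq
    m$ and $\langle y_{\sigma_1},\ldots,y_{\sigma_k}\rangle\notin Z$
    whenever $y\in A(q)$ and $\sigma_1,\ldots,\sigma_k\in2^n$ are
    distinct.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $p\leq p^*$. For (i), note that $a_n\geq2^{n-1}$ for $n\geq1$,
  so $\eps_{a_n}\leq2^{-l2^n}$ for all large $n$. Choose a node
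  $u\in p$ on such a level $n$ with $\|u\|\geq1$. As $p\leq p^*$, we
  have $i_u\geq a_n$. The products in question divide $A_u$ into
  $2^{l2^n}$ closed pieces. One of them has measure at least
  $$\eps_{i_u}2^{-l2^n}\geq\eps_{i_u}^2\geq\eps_{j_u}.$$
  Apply Proposition \ref{restriction}(i) to this piece.

  For (ii), choose $u\in p$ of level $n\geq m$ with $\|u\|\geq1$. The
  set of $y\in X_n$ which have some $k$-tuple of distinct coordinates
  in $Z$ is null. Apply Proposition \ref{restriction}(ii) to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mutualtheorem}]
  The forcing $Q_{\mathrm{mut}}$ is proper and $\baire$-bounding by
  Theorem \ref{bounding}. Let $G\subseteq Q_{\mathrm{mut}}$ be generic
  and work in $V[G]$.

  An \textit{$n$-transversal} is a tuple
  $\langle z_\sigma:\sigma\in2^n\rangle$ with $z_\sigma\in[\sigma]$
  for every $\sigma$. For a closed $A\subseteq X_n$ let $K(A)$ be the
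  set of all functions $e:\cantor\to\cantor$ such that
  $\langle e(z_\sigma):\sigma\in2^n\rangle\in A$ for every
  $n$-transversal. This set is compact in the topology of pointwise
  convergence. It is nonempty if $A$ is, because for $y\in A$ it
  contains the function $z\mapsto y_{z\restriction n}$. Every
  $n$-transversal can be completed to an $(n+1)$-transversal, so
  $K(DA)\subseteq K(A)$.

  By \eqref{nested}, $q\leq p$ implies $K(A(q))\subseteq K(A(p))$.
  Since $G$ is a filter, compactness gives a function
  $$e\in\bigcap_{p\in G}K(A(p)).$$
  By Lemma \ref{dense}(i), for every $l$ there is $n$ such that
  $e(z)\restriction l$ depends only on $z\restriction n$. So $e$ is
  continuous.

  Let $z_1,\ldots,z_k\in\cantor$ be distinct, and let
  $Z\subseteq(\cantor)^k$ be a Borel null set coded in $V$. Choose $m$
  such that the strings $z_i\restriction m$ are distinct, and take
  $q\in G$ as in Lemma \ref{dense}(ii). With $n=s(q)$, the points
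  $z_1,\ldots,z_k$ occur at distinct coordinates of an
  $n$-transversal. As $e\in K(A(q))$, we get
  $$\langle e(z_1),\ldots,e(z_k)\rangle\notin Z.$$
  Applied to the diagonal of $(\cantor)^2$, this shows that $e$ is
  injective. Hence the range of $e$ is a perfect set, and it is
  mutually random over $V$.
\end{proof}

\section{Hausdorff measures}\label{sec:hausdorff}

In this section we prove Theorem \ref{hausdorfftheorem}. Here it
matters that Lemma \ref{finitelemma} loses only one step on the scale,
however many measures there are in $M_s$. The thresholds can therefore
be fixed before we decide how fast the generic set splits.

Put $b_0=0$, $b_{n+1}=b_n+n+1$, and
$$\delta_n=\tfrac12\,\eps_{b_n+n},\qquad
c_n=(\delta_0\delta_1\cdots\delta_n)^{-1}.$$
Let $h=\langle h_n:n<\omega\rangle$ be a strictly increasing sequence
of natural numbers with $h_0=0$. We define a frame $\F_h$. Let
$X_n=\cantor$ and $DA=A$. The nodes of $S$ of height $n$ are the
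sequences $s=\langle t_0,\ldots,t_n\rangle$ such that
$t_0=\{\emptyset\}$ and for all $m<n$,
\begin{itemize}
\item $t_{m+1}$ is a set of binary strings of length $h_{m+1}$, each
  of which extends a member of $t_m$,
\item each member of $t_m$ has at least $\delta_m2^{h_{m+1}-h_m}$
  extensions in $t_{m+1}$.
\end{itemize}
They are ordered by end extension. For such $s$ put
$M_s=\{\mu_\sigma:\sigma\in t_n\}$.

Let $p^h$ be the tree $S$ in which each node $s$ of height $n$ has the
label $(s,\cantor,b_n,b_n+n)$.

\begin{lemma}
  The tree $p^h$ belongs to $Q(\F_h)$.
\end{lemma}

\begin{proof}
  We check (C3) at $s=\langle t_0,\ldots,t_n\rangle$. Let $C$ be
  closed, with $\mu_\sigma(C)\geq2\delta_n$ for all $\sigma\in t_n$.
  Let $t_{n+1}$ consist of those strings $\tau$ of length $h_{n+1}$
  which extend a member of $t_n$ and satisfy
  $\mu_\tau(C)\geq\delta_n$. If $\theta$ is the proportion of the
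  extensions of $\sigma\in t_n$ which lie in $t_{n+1}$, then
  $2\delta_n\leq\mu_\sigma(C)\leq\theta+\delta_n$. So
  $\theta\geq\delta_n$, and $\langle t_0,\ldots,t_{n+1}\rangle\in S$.
  The set $C$ is $b_{n+1}$-large at this node, because
  $\delta_n\geq(\eps_{b_n+n})^3=\eps_{b_{n+1}}$.
\end{proof}

Let $Q_h$ be the forcing $Q(\F_h)$ below $p^h$.

\begin{proposition}\label{frostman}
  The forcing $Q_h$ adds a compact set $P$ of random reals and a Borel
  probability measure $\nu$ with support $P$ such that
  \begin{equation}\label{mass}
    \nu([\rho])\leq c_n2^{-|\rho|}\qquad\mbox{whenever }|\rho|\leq
    h_{n+1}.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $G\subseteq Q_h$ be generic. The nodes $s(p)$ for $p\in G$ are
  pairwise comparable and have unbounded heights. So they determine a
  sequence $\langle t_n:n<\omega\rangle$. Put
  $$P=\{x\in\cantor:x\restriction h_n\in t_n\mbox{ for every }n\}.$$

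  We claim that $P\subseteq A(p)$ for every $p\in G$. For arbitrarily
  large $n$ there is $q\leq p$ in $G$ with $|s(q)|=n$. By
  \eqref{nested} we have $A(q)\subseteq A(p)$, and by (C1) the set
  $A(q)$ meets $[\sigma]$ for every $\sigma\in t_n$. Hence every point
  of $P$ lies within $2^{-h_n}$ of the closed set $A(p)$, and the
  claim follows. By Proposition \ref{restriction}(ii) and genericity,
  every Borel null set coded in $V$ is disjoint from $A(p)$ for some
  $p\in G$. So all points of $P$ are random over $V$.

  Define $\nu$ by dividing the mass of each $\sigma\in t_n$ equally
  among its extensions in $t_{n+1}$. By induction,
  $\nu([\tau])\leq c_n2^{-h_{n+1}}$ for all strings $\tau$ of length
  $h_{n+1}$. Summing over the extensions of $\rho$ of this length
  gives \eqref{mass}.
\end{proof}

Say that $h$ \textit{suits} a gauge function $g$ if
$2^kg(2^{-k})\geq nc_n$ for all $n\geq1$ and all $k\geq h_n$. If
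$2^kg(2^{-k})\to\infty$, then every sufficiently fast $h$ suits $g$.

\begin{lemma}\label{masslemma}
  Suppose that $h$ suits $g$, and that $\nu$ is a Borel probability
  measure with support $P$ which satisfies \eqref{mass}. Then $P$ is
  perfect and $\Haus^g(P)=\infty$.
\end{lemma}

\begin{proof}
  Let $n\geq1$ and $k=|\rho|\geq h_n$. Choose $m\geq n$ with
  $h_m\leq k<h_{m+1}$. Then
  $$\nu([\rho])\leq c_m2^{-k}\leq g(2^{-k})/m\leq g(2^{-k})/n.$$
  In particular $\nu$ has no atoms, so $P$ is perfect. A set of
  diameter $2^{-k}$ is contained in some $[\rho]$ with $|\rho|=k$.
  Hence every countable cover of $P$ by sets $E_i$ of diameter at most
  $2^{-h_n}$ satisfies $\sum_ig(\diam\,E_i)\geq n$. As $n$ is
  arbitrary, $\Haus^g(P)=\infty$.
\end{proof}

The other half of the theorem rests on a well-known fact (cf.\
\cite{miller}), whose proof we include.

\begin{lemma}\label{dominating}
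  If an extension $W$ of $V$ contains a compact set $P$ of reals
  random over $V$ with $\mu(P)>0$, then it contains a dominating
  function.
\end{lemma}

\begin{proof}
  Shrinking $P$, we may assume that each nonempty set $P\cap[\sigma]$
  has positive measure. In $V$ fix pairwise disjoint sets
  $w_{k,m}\subseteq\omega$ with $|w_{k,m}|=k$, for $k,m<\omega$. Let
  $U_{k,m}$ be the set of points of $\cantor$ which vanish on
  $w_{k,m}$. For fixed $k$ and any measurable $E$ we have
  $\lim_m\mu(E\cap U_{k,m})=2^{-k}\mu(E)$, as one sees by
  approximating $E$ with clopen sets. So there is $f\in\baire\cap W$
  such that for $m\geq f(k)$ the set $U_{k,m}$ meets every nonempty
  $P\cap[\sigma]$ with $|\sigma|=k$.

  Suppose that $d\in\baire\cap V$ and $d(k)\geq f(k)$ for infinitely
  many $k$. Then each of the open sets $\bigcup_{k\geq l}U_{k,d(k)}$
  has dense intersection with $P$. By the Baire category theorem, $P$
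  meets $\bigcap_l\bigcup_{k\geq l}U_{k,d(k)}$. This is a null set
  coded in $V$, a contradiction. Hence $f$ is dominating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hausdorfftheorem}]
  If $2^kg(2^{-k})\to\infty$, choose $h$ which suits $g$. The forcing
  $Q_h$ is as required, by Theorem \ref{bounding}, Proposition
  \ref{frostman} and Lemma \ref{masslemma}.

  Otherwise there is a constant $L$ such that $g(2^{-k})\leq L2^{-k}$
  for infinitely many $k$. For such $k$, cover a compact set $P$ with
  the sets $[\rho]$, $|\rho|=k$, which meet it. The measure of their
  union tends to $\mu(P)$, so $\Haus^g(P)\leq L\mu(P)$. Thus
  $\Haus^g(P)>0$ implies $\mu(P)>0$, and Lemma \ref{dominating}
  applies.
\end{proof}

\section{The iteration}\label{sec:iteration}

We use the following standard preservation theorem of Shelah (see
\cite[Chapters III and VI]{shelah} or \cite{abraham}). Assume GCH, and
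consider a countable support iteration of length $\omega_2$ in which
each iterand is forced to be proper, $\baire$-bounding and of size at
most $\mathfrak c$. Then the iteration is proper and
$\baire$-bounding, preserves all cardinals, and forces
$\mathfrak c\leq\aleph_2$. Moreover, every set of $\aleph_1$ reals in
the final extension is contained in one of the intermediate
extensions.

\begin{proof}[Proof of Theorem \ref{modeltheorem}]
  Let $V$ satisfy GCH. There are $\aleph_1$ sequences $h$ in $V$ as in
  Section \ref{sec:hausdorff}. Form a countable support iteration of
  length $\omega_2$ in which $Q_{\mathrm{mut}}$ and each $Q_h$ with
  $h\in V$ are used at cofinally many stages. Each of them is computed
  in the current intermediate extension. By Theorem \ref{bounding} the
  preservation theorem applies. In the final extension $W$ the family
  $\baire\cap V$ is dominating, so $\mathfrak d=\aleph_1$.

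  Let $\aleph_1$ null sets $Z_\xi$ be given in $W$. We may assume that
  they are Borel. Their codes lie in an intermediate extension. At a
  later stage $Q_{\mathrm{mut}}$ adds a perfect set $P$ such that no
  $Z_\xi$ contains a tuple of distinct points of $P$. For each $\xi$
  this is a $\mathbf\Pi^1_1$ statement about the codes, so it holds in
  $W$. This proves the first item. It also shows that
  $\mathfrak c>\aleph_1$ in $W$, and hence $\mathfrak c=\aleph_2$.

  For the second item, let $g\in W$ be a gauge function with
  $2^kg(2^{-k})\to\infty$. Some sequence in $W$ suits $g$. Since the
  iteration is $\baire$-bounding, there is a pointwise larger sequence
  $h\in V$ with $h_0=0$, and it suits $g$ too. Take a stage at which
  $Q_h$ is used and all $Z_\xi$ are already coded, and let $P$ and
  $\nu$ be given by Proposition \ref{frostman}. In $W$ the set $P$ is
  still disjoint from all $Z_\xi$, and $\nu$ still has support $P$ and
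  satisfies \eqref{mass}. By Lemma \ref{masslemma} applied in $W$, the
  set $P$ is perfect and $\Haus^g(P)=\infty$.
\end{proof}

The countable support iteration limits the continuum to $\aleph_2$.
The random model has $\mathfrak d=\aleph_1$ with an arbitrarily large
continuum, but measure algebras do not add perfect sets of random
reals. This leaves the following problem.

\begin{question}
  Is it consistent that $\mathfrak d=\aleph_1$ and
  $\wcov(\Null)>\aleph_2$?
\end{question}

\end{document}
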